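\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acts}{\curvearrowright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\fasdim}{asdim_{fin}}
\DeclareMathOperator{\dad}{DAD}

\begin{document}
\title{Rigidity of the Dynamic Asymptotic Dimension on Infinite-Dimensional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:} We show that an action of a countable group $\Gamma$ on an arbitrary compact Hausdorff space has dynamic asymptotic dimension $\asdim\Gamma$ or $\infty$ whenever $\Gamma$ has finite virtual cohomological dimension or is hyperbolic, CAT(0), linear in characteristic zero, or elementary amenable. For free actions of all countable groups, and for principal \'etale groupoids, we prove the same dichotomy over countable-dimensional spaces. For groupoids over general spaces it is false: we construct one with asymptotic dimension $1$ and dynamic asymptotic dimension $2$.

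\section{Introduction}

Guentner, Willett and Yu \cite{GWY} attached to an action $\Gamma\acts X$ on a compact space its dynamic asymptotic dimension. It is at least $\asdim\Gamma$, and equality has been expected whenever it is finite (see \cite[Section 8]{Sa} and the introduction of \cite{Bo}). For free actions on zero-dimensional spaces this is due to Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. B\"onicke \cite[Theorem B]{Bo} extended it to principal \'etale groupoids with zero-dimensional unit space, and Pilgrim \cite[Corollary 3.4]{Pi} to free actions on finite-dimensional compact metric spaces. For arbitrary compact spaces, the best result we know of concerns actions of virtually cyclic groups with the marker property \cite{ALSS}.

We first remove all of the hypotheses on the action in Pilgrim's theorem (finite dimension, metrizability and freeness) for a large class of groups. We prove that
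\[
\dad(\Gamma\acts X)\in\{\asdim\Gamma,\infty\}
\]
for \emph{every} action on \emph{every} compact Hausdorff space, provided that $\Gamma$ has a finite-dimensional classifying space for proper actions and a bound on the orders of its finite subgroups. The same holds for elementary amenable groups and for linear groups in characteristic zero (Corollary \ref{groups}). This answers two questions from \cite{ALSS}: the dichotomy holds for non-free actions of virtually cyclic groups, and a $\Z$-action with finite $\dad$ has the marker property (Corollary \ref{marker}).

We then drop the hypotheses on the group. Theorem \ref{groupoids} gives the dichotomy for principal \'etale groupoids whose unit space is finite-dimensional or, in the second countable case, countable-dimensional. It contains the theorems of both B\"onicke and Pilgrim.

The natural common generalization would be the dichotomy for all principal \'etale groupoids with compact unit space. Theorem \ref{counterexample} disproves it. To our knowledge this is the first principal groupoid whose $\dad$ is finite and exceeds its asymptotic dimension. The example is not built from a free group action, and we do not settle the question for free actions when both the group and the space are arbitrary. The example does show that a positive answer there would have to use more than the \'etale groupoid structure.

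The value of the $\dad$ matters because it enters into bounds for nuclear dimension \cite[Section 8]{GWY} and into vanishing results for groupoid homology \cite{BDGW}. Whether it is finite is a separate problem; see \cite{CJMST} and the recent \cite{AB}.

\section{Preliminaries}

Groups are countable and discrete, and $X$ is a nonempty compact Hausdorff space. By $G$ we mean a locally compact, Hausdorff, \'etale groupoid with unit space $X$, range map $r$ and source fibers $G_x$. It is \emph{principal} if its isotropy groups are trivial. For $G=\Gamma\ltimes X$ this means that the action is free.

\begin{definition}
A \emph{scale} is a compact symmetric set $K\subset G$ containing $X$. For $A\subset X$, let $K|_A$ be the set of arrows in $K$ with source and range in $A$, and let $\langle K,A\rangle$ be the subgroupoid it generates. A composable sequence in $K|_A$ is a \emph{$K$-chain in $A$}, and the orbits of $\langle K,A\rangle$ are the \emph{$K$-components} of $A$. We say $A$ is \emph{$(K,L)$-small} if $\langle K,A\rangle$ is contained in the scale $L$, and \emph{$K$-small} if this holds for some $L$. An \emph{$(n,K,L)$-cover} for $Y\subset X$ consists of $n+1$ closed $(K,L)$-small sets whose union contains $Y$.
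\end{definition}

\begin{definition}\label{dimensions}
The \emph{dynamic asymptotic dimension} $\dad G$ is the least $d$ such that, for every scale $K$, the space $X$ is a union of $d+1$ open $K$-small sets \cite[Definition 5.1]{GWY}.

The \emph{asymptotic dimension} $\asdim G$ is the least $n$ with the following property \cite[Section 3]{Bo}. For every scale $K$ there is a scale $L$ such that each $G_x$ can be colored with $n+1$ colors so that $g_lg_0^{-1}\in L$ whenever $g_0,\dots,g_l$ have the same color and all $g_{i+1}g_i^{-1}$ lie in $K$.
\end{definition}

Coloring $g$ by a member of the cover containing $r(g)$ shows that $\asdim G\le\dad G$.

\begin{notation}
For $G=\Gamma\ltimes X$ we have $\asdim G=\asdim\Gamma$, and we write $\dad(\Gamma\acts X)$ for $\dad G$. Here we use only scales $F\times X$ with $F\subset\Gamma$ finite, symmetric and containing $e$, and we call $F$ itself a scale. Thus $A$ is $(F,S)$-small if $f_l\cdots f_1\in S$ whenever $f_i\in F$ and $x,f_1x,\dots,f_l\cdots f_1x\in A$. This makes sense for subsets of any $\Gamma$-set. For free actions, the resulting $\dad$ is the one used in \cite{Pi}.
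\end{notation}

The first lemma is a groupoid version of \cite[Lemma 2.8(i)]{Pi}.

\begin{lemma}\label{nbhd}
Suppose $A$ is closed and $(K,L)$-small, and $L'$ is a scale containing $L$ in its interior. Then $\langle K,A\rangle$ is compact, and $A$ has a closed $(K,L')$-small neighborhood.
\end{lemma}

\begin{proof}
Choose $N$ greater than the cardinality of every source fiber of $L'$. For closed $B$, the sets $(K|_B)^i$ are compact and increase with $i$. If $(K|_B)^N\subset L'$, then in each source fiber two consecutive terms among the first $N$ agree, so $\langle K,B\rangle=(K|_B)^N$. This applies to $B=A$. As $B$ ranges over the closed neighborhoods of $A$, the compact sets $(K|_B)^N$ decrease to $(K|_A)^N\subset L$. So one of them lies in the interior of $L'$.
\end{proof}

Since finite open covers have closed shrinkings, it follows that $\dad G\le d$ if and only if for every $K$ there is a $(d,K,L)$-cover for $X$ for some $L$. The next lemma goes back to \cite{BDLM}, and appears in dynamical form in \cite{Bo,Pi}.

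\begin{lemma}\label{union}
Let $K\subset L$. If $A$ is $(K,L)$-small and $B$ is $(L^3,L')$-small, then $A\cup B$ is $(K,L^2L'L^2)$-small.
\end{lemma}

\begin{proof}
A $K$-chain in $A\cup B$ which avoids $B$ has product in $L$. Otherwise, cut the chain at its visits to $B$. The first and last pieces have products in $L^2$. The others have products in $KLK\subset L^3$, and these products form an $L^3$-chain in $B$.
\end{proof}

\begin{lemma}\label{iterate}
Let $D$ be a function from scales to scales, $K$ a scale, and $N\geq1$. There are scales $K_1\subset\dots\subset K_N$ and $L\supset K$ with the following property. If $Y_i\subset X$ has an $(n,K_i,D(K_i))$-cover for each $i$, then $Y_1\cup\dots\cup Y_N$ has an $(n,K,L)$-cover.
\end{lemma}

\begin{proof}
Put $L_0=K$, $K_i=L_{i-1}^3$ and $L_i=L_{i-1}^2D(K_i)L_{i-1}^2$. By induction and Lemma \ref{union}, applied to each of the $n+1$ sets, $Y_1\cup\dots\cup Y_i$ has an $(n,K,L_i)$-cover.
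\end{proof}

\section{Sharp Bounds on Arbitrary Spaces}

The overall strategy is that of \cite{DT,CJMST,Pi}. One cuts $X$ into a number of pieces which does not depend on the scale, transfers a cover of $\Gamma$ to each piece, and reassembles the pieces with the union lemma. In \cite{Pi} the number of steps is controlled by $\dim X$. Here we map each small set equivariantly into a classifying space and cut there. The dimension of the classifying space then plays the role of $\dim X$.

Recall that a model for $\uE Q$ is a $Q$-CW complex with finite stabilizers in which each finite subgroup has contractible fixed set. Every $Q$-CW complex with finite stabilizers maps equivariantly to it \cite{Lu}. As usual, we may take the model to be simplicial without raising its dimension.

\begin{definition}
For a group $Q$, let $\fasdim Q$ be the least $n$ such that for every scale $F$ there is a scale $S$ for which every $Q/H$, with $H$ a finite subgroup, is a union of $n+1$ sets that are $(F,S)$-small.
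\end{definition}

\begin{remark}\label{kasprowski}
If the finite subgroups of $Q$ have order at most $b$, then $\fasdim Q=\asdim Q$. Indeed, Kasprowski \cite[Theorem 1.1 and Corollary 1.2]{Ka} proved that the uniform asymptotic dimension of a family of proper metric spaces is unchanged on taking quotients by isometric actions of finite groups of bounded order. Apply this to a proper right-invariant metric on $Q$. Each $Q/H$ is then a union of $\asdim Q+1$ sets whose $F$-components have at most $c$ points, with $c$ independent of $H$. The products of the $F$-chains in such a set with a given starting point take at most $bc$ values, so they lie in $F^{bc}$. The reverse inequality is the case $H=\{e\}$.
\end{remark}

\begin{lemma}\label{measure}
Let $\Gamma\acts X$ and let $A\subset X$ be closed and $F$-small. There are probability measures $\mu_x$ on $\Gamma$, supported in a common finite set and depending continuously on $x\in A$, such that $\mu_{fx}=f\mu_x$ whenever $f\in F$ and $x,fx\in A$.
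\end{lemma}

\begin{proof}
By Lemma \ref{nbhd}, $A$ has an open $(F,S)$-small neighborhood $U$. Let $\theta:X\to[0,1]$ be continuous, equal to $1$ on $A$ and to $0$ off $U$. Put
\[
w_x(g)=\sup\ \min_{0\le i\le l}\theta(g_ix),
\]
where the supremum is over sequences $e=g_0,\dots,g_l=g$ with $g_{i+1}g_i^{-1}\in F$, and is $0$ if there are none. A sequence which leaves $S$ contributes $0$, and deleting loops does not lower the minimum. So only finitely many sequences matter. Hence $w_x(g)$ is continuous in $x$ and vanishes for $g\notin S$. Also $w_x(e)=1$ on $A$.

Suppose $x,fx\in A$ with $f\in F$. Replacing $(g_0,\dots,g_l)$ by $(e,g_0f,\dots,g_lf)$ shows that $w_x(gf)\ge w_{fx}(g)$, and by symmetry equality holds. So we can take $\mu_x$ to be the normalization of $\sum_g w_x(g)\delta_{g^{-1}}$.
\end{proof}

\begin{lemma}\label{pieces}
Suppose $\dad(\Gamma\acts X)\le d$, and let $\pi:\Gamma\to Q$ be a homomorphism to a group with an $m$-dimensional model for $\uE Q$. Put $N=(d+1)(m+1)$. For every scale $F$ there are closed sets $B_1,\dots,B_N$ covering $X$, a $Q$-set $Z$ with finite stabilizers, and locally constant maps $c_i:B_i\to Z$ such that
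\[
c_i(fx)=\pi(f)c_i(x)\qquad\text{whenever } f\in F\text{ and }x,fx\in B_i.
\]
\end{lemma}

\begin{proof}
Let $E$ be an $m$-dimensional simplicial model and $Z$ its set of simplices. List the barycentric coordinates of a point of $E$ as $t_0\ge\dots\ge t_m\ge t_{m+1}=0$. Since $t_0\ge1/(m+1)$, the closed invariant sets
\begin{equation}\label{gaps}
E_a=\{t_a-t_{a+1}\ge(m+1)^{-2}\},\qquad 0\le a\le m,
\end{equation}
cover $E$. Taking the simplex spanned by the $a+1$ heaviest vertices defines a locally constant equivariant map $E_a\to Z$.

Cover $X$ by $d+1$ closed $F$-small sets, and let $A$ be one of them. The finitely supported probability measures on $Q$ form the full simplex on $Q$. Its barycentric subdivision is a $Q$-CW complex with finite stabilizers, so it maps equivariantly to $E$. Composing with $x\mapsto\pi_*\mu_x$ gives a continuous map $\phi:A\to E$ with $\phi(fx)=\pi(f)\phi(x)$ whenever $f\in F$ and $x,fx\in A$. Take the $B_i$ to be the sets $\phi^{-1}(E_a)$.
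\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be a locally finite normal subgroup of $\Gamma$, possibly trivial, such that $Q=\Gamma/\Lambda$ has a finite-dimensional model for $\uE Q$. For any action on a compact Hausdorff space with $\dad(\Gamma\acts X)<\infty$,
\[
\asdim\Gamma\le\dad(\Gamma\acts X)\le\fasdim Q.
\]
\end{theorem}

\begin{proof}
Assume $n=\fasdim Q$ is finite, and let $\pi:\Gamma\to Q$ be the quotient map. We claim that for each scale $F\subset\Gamma$ there is a scale $D(F)$ such that every $Q$-set with finite stabilizers, viewed as a $\Gamma$-set, is a union of $n+1$ sets that are $(F,D(F))$-small.

Such a $Q$-set is a union of $n+1$ sets that are $(\pi(F),\pi(S))$-small, for a scale $S\subset\Gamma$ depending only on $F$. Let $\Lambda_0$ be the finite group generated by $\Lambda\cap S^{-1}FS$. Suppose $g=s\lambda\in S\Lambda_0$, $f\in F$, and $\pi(fg)=\pi(s')$ with $s'\in S$. Then $fg=s'(s'^{-1}fs)\lambda\in S\Lambda_0$. By induction on length, every $F$-chain in one of the $n+1$ sets has product in the finite set $S\Lambda_0$. This proves the claim.

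Now fix $F$, and let $N$ be as in Lemma \ref{pieces}. Lemma \ref{iterate} gives scales $F_1\subset\dots\subset F_N$ and $L$. Apply Lemma \ref{pieces} at the scale $F_N$. Pulling back along $c_i$ the decomposition of $Z$ at scale $F_i$ gives an $(n,F_i,D(F_i))$-cover for $B_i$. Hence $X$ has an $(n,F,L)$-cover.
\end{proof}

\begin{remark}
For trivial $\Lambda$ both bounds are attained, by the Stone--\v{C}ech compactifications of $\Gamma$ and of $\bigsqcup_{H\text{ finite}}\Gamma/H$. This is because a subset of a discrete $\Gamma$-set $Z$ is $(F,S)$-small exactly when its clopen closure in $\beta Z$ is.
\end{remark}

Elementary amenable groups can have finite subgroups of unbounded order. To treat them we need a lower bound for $\asdim$, which comes from the usual averaging with an invariant mean.

\begin{lemma}\label{hirsch}
If $\Gamma$ is amenable, then its homological dimension over $\R$ is at most $\asdim\Gamma$. If $\Gamma$ is elementary amenable, then its Hirsch length $h(\Gamma)$ is at most $\asdim\Gamma$.
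\end{lemma}

\begin{proof}
Assume $n=\asdim\Gamma$ is finite, and use a proper left-invariant metric. The real oriented chain complex $C_*$ of the full simplex on $\Gamma$ is a projective resolution of $\R$, since stabilizers are finite. It is the union of the subcomplexes $C_*^\rho$ spanned by simplices of diameter at most $\rho$.

Color $\Gamma$ with $n+1$ colors so that monochromatic $\rho$-components have diameter at most $R$. Let $p:\Gamma\to\Gamma$ collapse each such component to one of its points. Then $p_*=0$ on $C_k^\rho$ for $k>n$. An ordering of $\Gamma$ gives a prism operator $P:C_k^\rho\to C_{k+1}^{\rho+2R}$ with $\partial P+P\partial=\iota-p_*$, where $\iota$ is the inclusion. Here $P(\sigma)$ is a signed sum of at most $k+1$ simplices in the $R$-neighborhood of $\sigma$. So $\gamma\mapsto\gamma^{-1}P(\gamma\sigma)$ is a bounded function into a finite-dimensional space. Its average $\bar P(\sigma)$ under a right-invariant mean is equivariant in $\sigma$, and $\partial\bar P+\bar P\partial=\iota$ in degrees above $n$. Letting $\rho\to\infty$ gives $H_k(\Gamma;M)=0$ for all $k>n$ and all $\R\Gamma$-modules $M$.

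The second statement follows because the homological dimension of an elementary amenable group over a field is either infinite or equal to its Hirsch length \cite{KM}.
\end{proof}

\begin{corollary}\label{groups}
We have $\dad(\Gamma\acts X)\in\{\asdim\Gamma,\infty\}$ for every action on a compact Hausdorff space in each of the following cases.
\begin{enumerate}
\item[(i)] Each finitely generated subgroup $\Gamma_0\le\Gamma$ has a finite-dimensional model for $\uE\Gamma_0$ and a bound on the orders of its finite subgroups.
\item[(ii)] $\Gamma$ has finite virtual cohomological dimension, or is a subgroup of a hyperbolic or CAT(0) group.
\item[(iii)] $\Gamma$ is linear over a field of characteristic zero.
\item[(iv)] $\Gamma$ is elementary amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume the $\dad$ is finite, so that $\asdim\Gamma$ is finite too.

(i) Being $F$-small depends only on the action of $\langle F\rangle$. Apply Theorem \ref{main} and Remark \ref{kasprowski} to that subgroup, and use $\asdim\langle F\rangle\le\asdim\Gamma$.

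(ii) These groups satisfy (i). For finite virtual cohomological dimension the model is given by Serre's construction \cite[VIII.11]{Br}. Hyperbolic and CAT(0) groups have finite-dimensional models and finitely many conjugacy classes of finite subgroups (see \cite{Lu,Lu2}).

(iii) By Alperin and Shalen \cite{AS}, a finitely generated linear group in characteristic zero has finite virtual cohomological dimension if the Hirsch lengths of its finitely generated unipotent subgroups are bounded. Lemma \ref{hirsch} gives such a bound, so (i) applies.

(iv) By Lemma \ref{hirsch}, $h(\Gamma)$ is finite. The quotient $Q$ of $\Gamma$ by its largest locally finite normal subgroup is then virtually solvable and virtually torsion-free \cite{HL,We}. It has a finite-dimensional model for $\uE Q$ \cite{FN}, and $\asdim Q\le h(Q)$ \cite{DS}. Therefore
\[
\dad(\Gamma\acts X)\le\fasdim Q=\asdim Q\le h(Q)=h(\Gamma)\le\asdim\Gamma.\qedhere
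\]
\end{proof}

A homeomorphism $T$ has the \emph{marker property} if for each $N$ some open set $W$ meets every orbit and satisfies $W\cap T^jW=\emptyset$ for $0<j<N$. The next corollary answers the question which closes \cite{ALSS}.

\begin{corollary}\label{marker}
For an action of $\Z$ on a compact Hausdorff space, the following are equivalent: the $\dad$ is finite; the $\dad$ is $1$; the action has the marker property.
\end{corollary}

\begin{proof}
The first two are equivalent by Corollary \ref{groups}, and the third implies the second by \cite[Theorem 2.2]{ALSS}. Assume the $\dad$ is $1$ and fix $N$. Cover $X$ by open $[-100N,100N]$-small sets $U_0,U_1$. Let $\theta:X\to[0,1]$ be continuous, equal to $1$ off $U_1$ and to $0$ off $U_0$, and put
\[
u(x)=\max_{k\in\Z}\Big(\theta(T^kx)-\frac{|k|}{32N}\Big).
\]
Then $u$ is continuous and $|u(Tx)-u(x)|\le1/(32N)$. Every sufficiently long orbit segment contains a point outside $U_1$ and $100N$ consecutive points outside $U_0$, so $u$ takes both values $0$ and $1$ on it. For $1\le i\le4$ let $O_i=\{|u-(2i-1)/8|<1/16\}$. There is then an $\ell\ge N$ such that each segment $x,\dots,T^\ell x$ contains $N$ consecutive points of each $O_i$. Points of different $O_i$ are more than $N$ steps apart.

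Lemma \ref{pieces}, with $E=\R$, gives closed sets $B_1,\dots,B_4$ covering $X$ and locally constant maps $c_i:B_i\to\Z$ such that $c_i(T^kx)=c_i(x)+k$ whenever $|k|\le2\ell$ and both sides are defined. Each $c_i$ has finitely many level sets, all compact. So it extends with the same properties to an open set $V_i\supset B_i$. Put
\[
W=\bigcup_{i=1}^4\Big(O_i\cap\{T^kx: x\in V_i,\ 0\le k\le\ell,\ c_i(x)+k\in N\Z\}\Big).
\]
This set is open and meets every orbit. If $y,T^jy\in W$ with $0<j<N$, then both points come from the same $i$, and the identity for $c_i$ gives $j\in N\Z$. This is impossible.
\end{proof}

\section{Sharp Bounds for Arbitrary Groups and Groupoids}

With no classifying space available, we cut in the space of components of a small set. Throughout this section $G$ is principal, $d=\dad G$ is finite, and $n=\asdim G$. For each scale $K$, let $D(K)$ be a scale whose interior contains a scale $L$ as in the definition of $\asdim G\le n$. Call a closed set $Y\subset X$ \emph{good} if for every $K$ it has an $(n,K,L)$-cover for some $L$. Thus $\dad G=\asdim G$ exactly when $X$ is good.

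\begin{remark}\label{classical}
A separable metrizable space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces. We use the following facts from \cite{En}.
\begin{enumerate}
\item[(a)] A normal space which is a finite union of closed subspaces of covering dimension at most $m$ has covering dimension at most $m$.
\item[(b)] A finite open cover of a normal space of dimension at most $m$ has an open refinement which is a union of $m+1$ disjoint families (Ostrand).
\item[(c)] Given a finite open cover of a separable metrizable space, any zero-dimensional subspace is covered by a disjoint family of open sets refining it.
\item[(d)] A compact metrizable space is countable-dimensional if and only if its small transfinite inductive dimension $\operatorname{trind}$ is defined (Hurewicz). If nonempty, it then has a countable base whose boundaries have smaller $\operatorname{trind}$.
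\end{enumerate}
\end{remark}

\begin{lemma}\label{quotient}
Let $A$ be closed and $K$-small, and let $q:A\to\widehat A$ be the quotient map onto its space of $K$-components.
\begin{enumerate}
\item[(i)] The space $\widehat A$ is compact Hausdorff, and $A$ is a finite union of closed sets on which $q$ is injective.
\item[(ii)] For each scale $K'\subset K$ there is a finite open cover $\mathcal O$ of $\widehat A$ with the following property. If $C\subset A$ is closed and $q(C)$ is covered by a disjoint family of open sets refining $\mathcal O$, then $C$ has an $(n,K',D(K'))$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The groupoid $\langle K,A\rangle$ is compact, so its orbit relation is closed and $\widehat A$ is Hausdorff. Since $X$ is open in $G$, the set $\langle K,A\rangle\setminus X$ is compact. By principality its image in $A\times A$ misses the diagonal. So $q$ is locally injective, and (i) follows by compactness.

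(ii) A fiber of $q$ is a finite subset of an orbit, and $r$ identifies a source fiber with that orbit. By Definition \ref{dimensions} and Lemma \ref{nbhd}, some neighborhood of the fiber has an $(n,K',D(K'))$-cover. Since $q$ is closed, there is a finite open cover $\mathcal O$ such that $q^{-1}(O)$ has such a cover for each $O\in\mathcal O$. The given disjoint family splits $C$ into finitely many closed pieces, each inside some $q^{-1}(O)$. Intersect each piece with the corresponding cover, and unite the sets with the same index. A $K'$-chain in $C$ stays in one fiber of $q$, hence in one piece, so the result is an $(n,K',D(K'))$-cover.
\end{proof}

\begin{theorem}\label{groupoids}
Let $G$ be a principal \'etale groupoid with compact unit space $X$ and $\dad G<\infty$.
\begin{enumerate}
\item[(i)] If $X$ has finite covering dimension, then $\dad G=\asdim G$.
\item[(ii)] If $G$ is second countable, then every closed countable-dimensional $Y\subset X$ is good. In particular, $\dad G=\asdim G$ if $X$ is countable-dimensional.
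\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $m=\dim X$ and $N=(d+1)(m+1)$. Given $K$, take $K_1,\dots,K_N$ and $L$ from Lemma \ref{iterate}. Cover $X$ by $d+1$ closed $K_N$-small sets $A$. Each $\widehat A$ has dimension at most $m$, by Lemma \ref{quotient}(i) and Remark \ref{classical}(a). Apply Remark \ref{classical}(b) to a common refinement of the covers $\mathcal O$ for $K_1,\dots,K_N$. Shrink the unions of the $m+1$ families to a closed cover of $\widehat A$, and pull back to $A$. We obtain $N$ closed sets covering $X$, each of which has an $(n,K_i,D(K_i))$-cover for every $i$. So $X$ has an $(n,K,L)$-cover.

(ii) We start with two observations. First, a closed set contained in a countable union of good sets $Y_1,Y_2,\dots$ is good. Indeed, given $K$, Lemmas \ref{nbhd} and \ref{union} let us choose neighborhoods $U_i$ of $Y_i$ one after another so that $U_1\cup\dots\cup U_i$ has an $(n,K,L_i)$-cover for some $L_i\supset K$. Finitely many of the $U_i$ cover the closed set.

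Second, if $Y$ is good and $b$ is a compact bisection, then $r(bY)$ is good: translate by $b$ a cover for $Y$ at the scale $X\cup b^{-1}Kb$. By second countability, the saturation of a good set is therefore a countable union of good sets.

We now use induction on $\operatorname{trind}Y$, the empty set being good. By Remark \ref{classical}(d) and the inductive hypothesis, $Y$ has a countable base with good boundaries. Let $B$ be the saturation of the union of these boundaries. Then $Y\setminus B$ has dimension at most zero, and every compact subset of $B$ is good.

Given $K$, take $K_1,\dots,K_{d+1}$ and $L$ from Lemma \ref{iterate}. Write $Y$ as a union of closed $K_{d+1}$-small sets $A_1,\dots,A_{d+1}$, with quotient maps $q_i:A_i\to\widehat A_i$. The spaces $\widehat A_i$ are metrizable. Since $B$ is saturated,
\[
q_i(A'\setminus B)=q_i(A')\cap q_i(A_i\setminus B)
\]
for every closed $A'\subset A_i$. By Lemma \ref{quotient}(i), $q_i(A_i\setminus B)$ is thus a finite union of relatively closed sets of dimension at most zero, and so has dimension at most zero. By Remark \ref{classical}(c), it is covered by a disjoint open family refining the cover $\mathcal O$ for $K_i$. Let $V_i\subset A_i$ be the preimage of the union of this family.

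The compact set $\bigcup_i(A_i\setminus V_i)$ lies in $B$, so it is good. By Lemma \ref{nbhd}, it has an open neighborhood $U$ with an $(n,L^3,L')$-cover for some $L'$. Each closed set $A_i\setminus U$ lies in $V_i$, so it has an $(n,K_i,D(K_i))$-cover. Hence $Y\setminus U$ has an $(n,K,L)$-cover. Lemma \ref{union} now gives an $(n,K,L^2L'L^2)$-cover for $Y$.
\end{proof}

\begin{corollary}
Let a countable group $\Gamma$ act freely on a compact Hausdorff space $X$ which is either finite-dimensional, or metrizable and countable-dimensional. Then $\dad(\Gamma\acts X)\in\{\asdim\Gamma,\infty\}$. \qed
\end{corollary}

\section{Failure of Rigidity for Groupoids}

We now show that Theorem \ref{groupoids} needs some hypothesis on $X$. The idea is to replace a triangle by a torus, attached along its diagonal. The result retracts onto the boundary of the triangle, using either coordinate of the torus, so it behaves like a one-dimensional space. We then let a parameter in $[-1,1]$ attach a disc which forces one coordinate at $-1$ and the other at $+1$. No continuous choice of retraction exists, and at some parameter the triangle behaves as if it were filled in. We repeat this at all scales with an independent parameter for each triangle, and the Poincar\'e--Miranda theorem fills in all the triangles at once. The torus is suggested by Kolmogorov's dimension-raising map \cite{Ko}.

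\begin{definition}
Divide an equilateral triangle $\Delta$ into nine congruent triangles, and call this complex $\Delta'$. Six of them form a central hexagon. Remove its interior, and attach an annulus with one end on the boundary of the hexagon and the other on the diagonal of a torus $S^1\times S^1$. Call the result $M_0$. Attach discs $D_-$ and $D_+$ along $S^1\times\{1\}$ and $\{1\}\times S^1$ to obtain $M$.

Triangulate $M$, leaving what remains of $\Delta'$ unchanged, so that $M_0$ and $D_\pm$ are subcomplexes and the boundary of the hexagon is a full subcomplex. Let $Y_0=\Delta$. Obtain $Y_{i+1}$ from $Y_i$ by trisecting every edge and replacing every triangle $\sigma$ by a copy $M^\sigma$ of $M$. The triangles of $M^\sigma$ are the \emph{children} of $\sigma$. Write $V_i$ for the vertex set of $Y_i$.
\end{definition}

We record three properties of this construction.
\begin{enumerate}
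\item[(1)] The space $M_0$ deformation retracts to the torus, and $\partial\Delta$ represents $(1,1)\in\pi_1M_0=\Z^2$. So $\pi_1(M_0\cup D_\pm)$ is infinite cyclic and generated by $\partial\Delta$. Since a circle is a $K(\Z,1)$, there are piecewise linear retractions $M_0\cup D_\pm\to\partial\Delta$.
\item[(2)] Each corner of $\Delta$ and each edge of $\partial\Delta'$ lies in exactly one triangle of $M$. If $M$ has $\nu$ triangles, it follows by induction that each edge of $Y_i$ lies in at most $\nu$ triangles and each vertex in at most $\nu^2$. So the $Y_i$ have uniformly bounded degree.
\item[(3)] Sending all new vertices to the center defines a simplicial map $M\to\Delta'$. These maps combine to maps $Y_{i+1}\to Y_i$, which are $\frac12$-Lipschitz when all triangles are equilateral with unit sides.
\end{enumerate}

\begin{definition}
Let $I_j$ be the set of triangles of $Y_0,\dots,Y_{j-1}$, and let $P_j=[-1,1]^{I_j}$. For $t\in P_j$ we give weights to the triangles of $Y_0,\dots,Y_j$. Put $\omega_t(\Delta)=1$, and for a child $\tau$ of $\sigma$ put
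\[
\omega_t(\tau)=\begin{cases}\omega_t(\sigma)&\text{if }\tau\subset M_0^\sigma,\\ \omega_t(\sigma)\max(0,\pm t_\sigma)&\text{if }\tau\subset D_\pm^\sigma.\end{cases}
\]
The weight of an edge of $Y_j$ is the largest weight of a triangle of $Y_j$ containing it. For $i\le j$, let $Y_i(t)$ be the union of the triangles of $Y_i$ of positive weight.
\end{definition}

In the next lemma, the $\rho$-components of a set of vertices are the classes generated by joining two of its members when an edge path of length at most $\rho$ connects them in the complex under consideration.

\begin{lemma}\label{upper}
For every $\rho$ there is an $R$ such that the following hold for all $j$ and all $t\in P_j$.
\begin{enumerate}
\item[(i)] The vertices of $Y_j$ have a $3$-coloring whose monochromatic $\rho$-components have at most $R$ points.
\item[(ii)] The vertices of $Y_j(t)$ have a $2$-coloring whose monochromatic $\rho$-components have at most $R$ points.
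\end{enumerate}
\end{lemma}

\begin{proof}
Cover a complex of dimension $m\le2$ by the $m+1$ sets \eqref{gaps}. Barycentric coordinates are $2$-Lipschitz, so two points of $E_a$ at distance less than $1/36$ have the same $a+1$ heaviest vertices. A sequence in $E_a$ with steps less than $1/36$ therefore stays in the star of one vertex.

For (i), choose $i$ with $2^{-i}\rho<1/36$, and pull this cover back along $Y_j\to Y_{j-i}$. By (2), the number of vertices in the preimage of a star is bounded in terms of $i$. If $j\le i$, then $Y_j$ itself has bounded size.

For (ii), note that the maps in (3) send $Y_{l+1}(t)$ into $Y_l(t)$. In each $M^\sigma$, at most one of the two discs contains triangles of positive weight. So the retractions in (1) combine to a map from $Y_{l+1}(t)$ to the $1$-skeleton $Y_l^{(1)}$. It is $C$-Lipschitz on each triangle, with $C$ depending only on $M$. Now argue as before with the composite
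\[
Y_j(t)\to Y_{j-i}(t)\to Y_{j-i-1}^{(1)},
\]
where $2^{-i}C\rho<1/36$.
\end{proof}

The colorings in (ii) cannot be chosen continuously in $t$.

\begin{lemma}\label{lower}
Let $U_0,U_1$ be an open cover of $P_j\times V_j$. There are $t\in P_j$, $a\in\{0,1\}$, and a set $C\subset V_j$ of at least $2^j/4$ vertices, connected by edges of weight greater than $1/2$, such that $\{t\}\times C\subset U_a$.
\end{lemma}

\begin{proof}
Let $\Sigma_t$ be the union of the triangles of $Y_j$ of weight greater than $1/2$. Let $U_a(t)$ be the subgraph of $\Sigma_t$ induced on the vertices $v$ with $(t,v)\in U_a$. Form a bipartite graph $\mathcal N_t$ whose vertices are the pairs $(a,C)$ with $C$ a component of $U_a(t)$. Join $(0,C)$ to $(1,C')$ if $C$ and $C'$ contain vertices which are equal or adjacent in $\Sigma_t$.

Choosing for each vertex of $\Sigma_t$ a component containing it defines a simplicial map $\phi_t:\Sigma_t\to\mathcal N_t$. Any two choices give contiguous, hence homotopic, maps. Say that an edge loop \emph{dies at $t$} if it lies in $\Sigma_t$ and its image under $\phi_t$ is null-homotopic. This is an open condition on $t$. Indeed, for $t'$ near $t$ we have $\Sigma_t\subset\Sigma_{t'}$ and $U_a(t)\subset U_a(t')$, so $\phi_{t'}|_{\Sigma_t}$ factors through $\phi_t$ up to homotopy.

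Regard the $1$-skeleton of each $Y_i$, $i\le j$, as a subgraph of $Y_j$ by subdivision. For a triangle $\sigma$ of $Y_i$, consider the open set
\[
O_\sigma=\{t\in P_j:\omega_t(\sigma)<1\text{ or }\partial\sigma\text{ dies at }t\}.
\]
If $i=j$, then $O_\sigma=P_j$, and we put $Z_\sigma=P_j$. Working from children to parents, we construct for each $\sigma\in I_j$ a continuous function $f_\sigma:P_j\to[-1,1]$ which equals $\pm1$ on the face $t_\sigma=\pm1$ and satisfies
\[
Z_\sigma:=f_\sigma^{-1}(0)\cap\bigcap_{\tau\text{ child of }\sigma}Z_\tau\ \subset\ O_\sigma.
\]

Suppose this has been done for the children of $\sigma$, and consider the compact set $B=\big(\bigcap_\tau Z_\tau\big)\setminus O_\sigma$. Let $t\in B$. Then $\omega_t(\sigma)=1$, so each child in $M_0^\sigma$ has weight $1$ and its boundary dies at $t$. The restriction of $\phi_t$ to the $1$-skeleton of $M_0^\sigma$ therefore extends over $M_0^\sigma$, and induces a homomorphism $\Z^2\to\pi_1\mathcal N_t$. This homomorphism is nontrivial, because $\partial\sigma$ does not die. Its target is free, so its image is infinite cyclic and its kernel $J_t$ is a direct summand of rank one.

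An edge loop in $M_0^\sigma$ generating $J_t$ dies at all nearby parameters. So $J_t\subset J_{t'}$, and hence $J_t=J_{t'}$, for $t'\in B$ near $t$. If $t\in B$ and $t_\sigma=\pm1$, then the children in $D_\pm^\sigma$ also have weight $1$ and their boundaries die. In that case $J_t$ is the summand $J_\pm$ generated by $\partial D_\pm$. As $J_-\ne J_+$, the sets
\[
\{t_\sigma=-1\}\cup\{t\in B:J_t=J_-\}\quad\text{and}\quad\{t_\sigma=1\}\cup\{t\in B:J_t\ne J_-\}
\]
are closed and disjoint. By Urysohn's lemma, choose $f_\sigma$ equal to $-1$ on the first and to $1$ on the second. It has no zeros on $B$, as required.

By the Poincar\'e--Miranda theorem, the functions $f_\sigma$ have a common zero $t$. Then $t\in Z_\Delta\subset O_\Delta$, so $\partial\Delta$ dies at $t$. Lift $\phi_t|_{\partial\Delta}$ to a loop in the universal covering tree. The three sides of $\Delta$ give pairwise intersecting subtrees, which must have a common vertex. So some component $C$ of some $U_a(t)$ meets all three sides. Its image in $Y_0=\Delta$ also meets all three sides, and so has diameter greater than $1/4$. By (3), $C$ has at least $2^j/4$ vertices.
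\end{proof}

\begin{theorem}\label{counterexample}
There is a second countable, Hausdorff, principal \'etale groupoid $G$ with compact unit space such that $\asdim G=1$ and $\dad G=2$.
\end{theorem}

\begin{proof}
Let $V=\bigsqcup_jV_j$. By (2), the edges of all the $Y_j$ can be properly colored with finitely many colors $1,\dots,k$. Let $s_i$ be the involution of $V$ which exchanges the ends of each edge of color $i$ and fixes the other vertices. This defines an action on $V$ of the free product $W$ of $k$ copies of $\Z/2$.

For each integer $\rho\ge1$, let $c_\rho:V\to\{0,1,2\}$ be as in Lemma \ref{upper}(i). Let $b_\rho$ be a finite coloring of $V$ which separates distinct vertices at distance at most $\rho$. For $t\in P_j$ and $v\in V_j$, let the label $\ell_t(v)$ consist of all the values $c_\rho(v)$ and $b_\rho(v)$, together with the weights of the edges $\{v,s_iv\}$ for $1\le i\le k$. We use the weight $0$ if $s_iv=v$. The labels lie in a compact metrizable product space $\Omega$.

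Let $W$ act on $\Omega^W$ by $(ux)(w)=x(wu)$, and define $x_{t,v}(w)=\ell_t(wv)$, so that $ux_{t,v}=x_{t,uv}$. Let $X$ be the closure of the set of all $x_{t,v}$. Reading the label at the identity gives continuous functions $c_\rho$, $b_\rho$ and $\omega_1,\dots,\omega_k$ on $X$, with $\omega_i(s_ix)=\omega_i(x)$.

Suppose $w$ has length at most $\rho$. For $x=x_{t,v}$, the conditions $b_\rho(wx)=b_\rho(x)$, $wv=v$ and $wx=x$ are equivalent. By density, the fixed set of $w$ in $X$ is the clopen set $\{x:b_\rho(wx)=b_\rho(x)\}$. So the isotropy of $W\ltimes X$ is clopen. The quotient by it is the orbit relation, which is thus a second countable, Hausdorff, principal \'etale groupoid. Let $G$ be its open subgroupoid generated by $X$ and the arrows $(s_ix,x)$ with $\omega_i(x)>0$. For $\delta>0$ put
\[
K_\delta=X\cup\{(s_ix,x):1\le i\le k,\ \omega_i(x)\ge\delta\}.
\]
These are scales of $G$. The interiors of the powers $K_\delta^\rho$ cover $G$, so every scale is contained in one of these powers. By principality, a set whose $K$-components have at most $R$ points is $(K,K^R)$-small.

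Fix $\delta$ and $\rho$, and let $R$ be as in Lemma \ref{upper}. Given $x\in X$ and a finite set $F\subset W$, choose $x_{t,v}$ close to $x$. Then $wx\mapsto wv$ is a well-defined injection $Fx\to V_j$. It preserves $c_\rho$, and sends non-unit arrows of $K_\delta$ to edges of $Y_j(t)$. By Lemma \ref{upper}(i), the $K_\delta^\rho$-components of the three clopen sets $c_\rho^{-1}(a)$ therefore have at most $R$ points. So $\dad G\le2$.

Similarly, by Lemma \ref{upper}(ii), every finite subset of an orbit has a $2$-coloring whose monochromatic $K_\delta^\rho$-components have at most $R$ points. Here we take $F$ large enough to include all connecting paths of length at most $\rho$, and color vertices outside $Y_j(t)$ arbitrarily. By compactness, each whole orbit has such a coloring. So $\asdim G\le1$.

Suppose $X$ were a union of two open $K_{1/2}$-small sets. Their $K_{1/2}$-components would have bounded cardinality. Pull these sets back along the map $P_j\times V_j\to X$, $(t,v)\mapsto x_{t,v}$, which is continuous and is injective in $v$. Lemma \ref{lower} gives a component with at least $2^j/4$ points for every $j$, a contradiction. So $\dad G=2$. Finally, the boundaries $\partial\Delta\subset Y_j$ give arbitrarily large $K_{1/2}$-connected sets, so $\asdim G\ne0$.
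\end{proof}

\end{document}
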